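\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{\boldmath The range of $\ell_1\rightarrow\ell_2\gamma$ in type III seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The type III seesaw is usually said to fix the ratio of the
$\mu\rightarrow e\gamma$ and $\mu\rightarrow eee$ rates near $10^{-3}$, so that
a radiative signal would exclude it. Working at one loop and at leading order in
the mixing, we find the exact set of radiative amplitudes that an arbitrary
spectrum of triplets can produce. For $\tau$ decays the exclusion holds for any
number of triplets. For muons it holds if and only if there are at most three,
in which case $Br(\mu\rightarrow e\gamma)<2\cdot10^{-17}$. With four triplets and
a tuned $Z$ coupling, we give a model that has
$Br(\mu\rightarrow e\gamma)\simeq10^{-13}$, reproduces the neutrino masses and
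respects the limits on $\mu\rightarrow eee$ and $\mu$--$e$ conversion, loops
included. With six triplets the ratio takes every value from $0$ to its maximum,
$201$.
\end{abstract}

\section{Introduction}

The three lepton family numbers are symmetries of the Standard Model (SM), but
neutrino oscillations show that they are not symmetries of nature. If neutrino
masses come from heavy fermion triplets, as in the type III seesaw~\cite{Foot},
the same triplets mediate rare decays of charged leptons. Abada, Biggio, Bonnet,
Gavela and Hambye computed these decays~\cite{ABBGH,Abada,Bonnet} and obtained,
for any number of heavy triplets,
\begin{equation}
Br(\mu\rightarrow e\gamma)=1.3\cdot10^{-3}\,Br(\mu\rightarrow eee)\,,
\label{old}
\end{equation}
with similar relations for the $\tau$. They concluded that a radiative decay seen
in a forthcoming experiment could not be due to triplets alone.
Equation~(\ref{old}) has become the standard prediction of the
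model~\cite{Lindner}. Later work has treated degenerate triplets of finite
mass~\cite{Dinh}, minimal spectra~\cite{Kamenik}, global fits~\cite{Biggio} and
the one-loop matching onto dimension-six operators~\cite{CF,DLY,LZ}.

The argument takes the heavy-mass limit in each term of a sum over triplets, and
it fails when that sum cancels. Coy and Frigerio remarked, for the type I seesaw,
that such a cancellation can separate observables with different mass
dependence~\cite{CFI}. Ardu, Davidson and Lavignac have mapped the accessible
$\mu\rightarrow e$ amplitudes of several other models~\cite{ADL}. To our
knowledge this has not been done for fermion triplets. Below we determine the
full range of the radiative amplitude, compute the loop amplitudes that compete
with it when the tree level cancels, and find exactly for which numbers of
triplets the conclusion of Refs.~\cite{Abada,Bonnet} is valid.

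\section{The type-III seesaw model}

We add to the SM $n$ fermion triplets $\Sigma$ of zero hypercharge, normalised as
in Ref.~\cite{Bonnet}:
\begin{equation}
{\cal L}={\rm Tr}[\overline\Sigma\, i\gamma^\mu D_\mu\Sigma]
-\Big(\tfrac12{\rm Tr}[\overline\Sigma M\Sigma^c]
+\sqrt2\,\tilde\phi^\dagger\overline\Sigma\,Y L+{\rm h.c.}\Big)\,.
\end{equation}
In the basis $M={\rm diag}(M_i)>0$, the $n\times3$ mixing matrix $\theta$
determines the dimension-six coefficient and the neutrino masses:
\begin{equation}
\theta=\frac{v}{\sqrt2}M^{-1}Y\,,\qquad
\epsilon=\theta^\dagger\theta\,,\qquad
m_\nu=-\theta^TM\theta\,.
\end{equation}
We write $w_i=\theta^*_{ie}\theta_{i\mu}$, so that $\epsilon_{e\mu}=\sum_iw_i$.

The couplings in the mass basis are listed in Ref.~\cite{Abada}. The $W$ couples
the light leptons through $N=(1+\epsilon/2)U_{PMNS}$, and the $Z$ couples the
left-handed charged leptons through $(g/c_W)(s_W^2-\frac12-\epsilon)$. Triplet
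$i$ contains a neutral state $\Sigma^0_i$ and a charged state $\Psi_i$. Up to
phases, their couplings to a massless left-handed lepton $\ell_\alpha$ are
\begin{equation}
W\Sigma^0_i:\ \frac{g\,\theta_{i\alpha}}{\sqrt2}\,,\qquad
Z\Psi_i:\ \frac{g\,\theta_{i\alpha}}{\sqrt2\,c_W}\,,\qquad
\phi^\pm\Sigma^0_i,\ H\Psi_i,\ \eta\Psi_i:\
\frac{g\,\theta_{i\alpha}M_i}{\sqrt2\,M_W}\,,
\label{couplings}
\end{equation}
where $\phi^\pm$ and $\eta$ are the Goldstone bosons.

Our examples use the familiar approximate lepton number
symmetry~\cite{ABBGH,KS,GHHH}. The triplets then form \emph{Dirac pairs}, each
with an off-diagonal mass $M_i$. One member of a pair has Yukawa couplings
$\sqrt2M_i\theta_{i\alpha}/v$, and the other has tiny couplings
$\sqrt2m'_{i\alpha}/v$. A pair counts as a single row of $\theta$ in amplitudes
that conserve lepton number, while
\begin{equation}
m_\nu=-(\theta^Tm'+m'^{\,T}\theta)\,.
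\label{linear}
\end{equation}

For numbers we use $\alpha=1/137.04$, $s_W^2=0.23$ and
$M_{W,Z,H}=80.37,\ 91.19,\ 125.2$~GeV. Throughout we assume
\begin{equation}
M_i\geq0.85\ {\rm TeV}\,,\quad
\epsilon_{ee}<7\cdot10^{-4}\,,\quad
\epsilon_{\mu\mu}<5\cdot10^{-4}\,,\quad
\epsilon_{\tau\tau}<2\cdot10^{-3}\,,\quad
m_{\rm max}<0.5\ {\rm eV}\,.
\label{inputs}
\end{equation}
The first condition reflects the CMS limits, which range from 845 to 1065~GeV
depending on flavour~\cite{CMS}. The next three are rounded up from the global
fit~\cite{Biggio}, which quotes $\epsilon/2$. The last is the laboratory bound on
the heaviest light neutrino~\cite{KATRIN}.

\section{Flavour changing radiative decays}

We normalise the amplitude $\A$ as in Ref.~\cite{Bonnet},
\begin{equation}
Br(\mu\rightarrow e\gamma)=\frac{3\alpha}{32\pi}|\A|^2=2.18\cdot10^{-4}\,|\A|^2\,,
\label{br}
\end{equation}
and neglect $m_\nu^2/M_W^2$. For $\tau$ decays one changes the flavour labels and
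multiplies by $Br(\tau\rightarrow e\nu\bar\nu)=0.178$. For a triplet of mass $M$
let
\[
x=\frac{M^2}{M_W^2}\,,\qquad y=\frac{M^2}{M_Z^2}\,,\qquad t=\frac{M^2}{M_H^2}\,,
\qquad d_r=1-u+ur\,.
\]

There are four contributions at ${\cal O}(\theta^2)$, and we take three of them
from the Appendix of Ref.~\cite{Abada}. Light charged leptons give
$-\frac{16}{3}(1+s_W^2)\epsilon_{e\mu}=-6.56\,\epsilon_{e\mu}$. The heavy neutral
states give $\sum_iw_i[-\frac83+A(x_i)]$, and the heavy charged states give
$\sum_iw_i[\frac{14}{3}+B(y_i)+C(t_i)]$. The closed forms given there are the
values of the integrals
\begin{gather}
A(x)=-6\int_0^1\!du\,\frac{(3+u)(1-u)^2}{d_x}\,,\qquad
B(y)=6\int_0^1\!du\,\frac{u(3+u)(1-u)}{d_y}\,,\nonumber\\
C(t)=-2\int_0^1\!du\,\frac{u(3-u)(1-u)}{d_t}\,.
\end{gather}

The fourth contribution, from light neutrinos, needs a correction. It is the SM
loop with $U_{PMNS}$ replaced by $N$, and so equals
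$\frac{10}{3}(NN^\dagger)_{e\mu}=\frac{10}{3}\epsilon_{e\mu}$.
Reference~\cite{Abada} has $\frac73\epsilon_{e\mu}$, because its Goldstone
coupling $m_l(1-\epsilon/2)U_{PMNS}$ identifies the Lagrangian mass matrix $m_l$
with the physical one, $\hat m_l$. After the right-handed fields are rotated one
has $m_l=\hat m_l(1+\epsilon)$. The coupling is then $\hat m_lN$, as gauge
invariance requires. The four terms add up to
\begin{equation}
\A=\sum_iw_i\,f(M_i)\,,\qquad f(M)=-\frac{16}{3}s_W^2-h(M)\,,\qquad h=-(A+B+C)\,.
\label{amp}
\end{equation}
Thus $f(\infty)=-1.23$, in place of $13/3-6.56=-2.23$.\footnote{We claim no
priority for this constant, which also follows from the dipole coefficients of
Ref.~\cite{CF} and the electroweak matching of Ref.~\cite{CNR}.
Reference~\cite{LZ} reports agreement between the effective and full theories; we
have not compared with it term by term. The constant drops out of our examples
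with four and six triplets. The older value would raise the bounds (\ref{tau})
and (\ref{three}) by less than a factor of three.}
The mass dependence is
\begin{equation}
h=\frac{18\ln x-25}{x}-\frac{10}{y}+\frac{8}{3t}
+\frac{48\ln x-34}{x^2}+\frac{18\ln y-25}{y^2}-\frac{18\ln t-29}{3t^2}+\dots
\label{hexp}
\end{equation}
This is a dimension-eight effect, but its large coefficient makes it 40\% of
$|f(\infty)|$ at the LHC limit (Table~\ref{tab}).

The function $h$ decreases strictly to zero for $M\geq10M_W$. To see this, note
that $-M^2\partial/\partial M^2$ turns $1/d_r$ into $ur/d_r^2$. The Higgs term of
$-M^2\partial h/\partial M^2$ is positive. Since $d_y\geq uy$, the $Z$ term is at
least $-10/y>-13/x$. Since $d_x\leq1+ux$ and $x\geq100$, the $W$ term is at least
\[
\frac{18}{x}\int_{0.04}^1\!du\,\frac{(1-u)^2}{u}\Big(\frac{ux}{1+ux}\Big)^2
\geq\frac{18\cdot0.64\cdot1.79}{x}>\frac{20}{x}\,.
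\]
The sum is therefore positive.

We can now find all possible values of $\A$. Let the masses lie in an interval
$[M_-,M_+]$, and set $f_\pm=f(M_\pm)$. By monotonicity,
$f(M_i)=\lambda_if_-+(1-\lambda_i)f_+$ with $0\leq\lambda_i\leq1$. With
$p=\sum_i\lambda_iw_i$ and $p'=\sum_i(1-\lambda_i)w_i$ we have
\[
\epsilon_{e\mu}=p+p'\,,\qquad \A=f_-p+f_+p'\,,\qquad
|p|+|p'|\leq\sum_i|w_i|\leq\sqrt{\epsilon_{ee}\epsilon_{\mu\mu}}\,,
\]
where the last step is the Cauchy--Schwarz inequality. Eliminating $p$ and $p'$
gives, for any number of triplets,
\begin{equation}
\boxed{\ |\A-f_-\epsilon_{e\mu}|+|\A-f_+\epsilon_{e\mu}|\ \leq\
\big[h(M_-)-h(M_+)\big]\sqrt{\epsilon_{ee}\epsilon_{\mu\mu}}\ }
\label{ellipse}
\end{equation}
This is a filled ellipse in the complex plane, with foci $f_\pm\epsilon_{e\mu}$.
The geometry is that of the numerical range of a $2\times2$ matrix.

Every point of the ellipse is reached by two Dirac pairs of masses $M_-$ and
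$M_+$. Given such a point, solve the two linear equations above for $p$ and $p'$,
and put
\[
\theta_{1e}=\sqrt{\lambda\epsilon_{ee}}\,,\quad
\theta_{2e}=\sqrt{(1-\lambda)\epsilon_{ee}}\,,\quad
\theta_{1\mu}=p/\theta_{1e}\,,\quad \theta_{2\mu}=p'/\theta_{2e}\,.
\]
This reproduces $\A$, $\epsilon_{e\mu}$ and $\epsilon_{ee}$. It also reproduces
$\epsilon_{\mu\mu}$ if
$|p|^2/\lambda+|p'|^2/(1-\lambda)=\epsilon_{ee}\epsilon_{\mu\mu}$. For $pp'\neq0$
the left side takes every value from $(|p|+|p'|)^2$ upwards on $0<\lambda<1$, so
a solution exists. For $p=0$ take $\lambda=0$ and let $\theta_{1\mu}$ supply the
rest of $\epsilon_{\mu\mu}$; the case $p'=0$ is symmetric. Hence
Eq.~(\ref{ellipse}) cannot be improved. Its outer vertex, for
$M_+\rightarrow\infty$, gives the optimal bound
\begin{equation}
|\A|\leq\Big[\frac{16}{3}s_W^2+\frac12h(M_-)\Big]|\epsilon_{e\mu}|
+\frac12h(M_-)\sqrt{\epsilon_{ee}\epsilon_{\mu\mu}}\,.
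\label{vertex}
\end{equation}
The last term is limited only by flavour conserving data.

For $n\leq3$ the smallness of the neutrino masses flattens the ellipse. Let $K$
be the $n\times2$ matrix formed by the $e$ and $\mu$ columns of $M^{1/2}\theta$,
so that $-K^TK$ is a block of $m_\nu$. The map $c\mapsto{\rm Im}(Kc)$ is
real-linear from $\mathbb{C}^2=\mathbb{R}^4$ to $\mathbb{R}^n$. For $n\leq3$ it
has a kernel, so $Kc$ is real for some unit vector $c$. For that vector,
\[
c^\dagger\epsilon\,c\leq\frac{|Kc|^2}{M_-}=\frac{c^TK^TKc}{M_-}
\leq\frac{m_{\rm max}}{M_-}\,.
\]
This bounds the smaller eigenvalue of the $e$--$\mu$ block of $\epsilon$, and the
trace bounds the larger one. With Eq.~(\ref{inputs}),
\begin{equation}
\epsilon_{ee}\epsilon_{\mu\mu}-|\epsilon_{e\mu}|^2
\leq(\epsilon_{ee}+\epsilon_{\mu\mu})\frac{m_{\rm max}}{M_-}
<(2.7\cdot10^{-8})^2\qquad(n\leq3)\,.
\label{rank}
\end{equation}
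This is a quantitative form of the rank-one condition of Kersten and
Smirnov~\cite{KS}, and it assumes no symmetry. Loop corrections to $m_\nu$ at
${\cal O}(\theta^2)$ multiply each $M_i$ by a real factor close to one and leave
the argument intact.

The semi-minor axis of the ellipse is
$\frac12|f_--f_+|(\epsilon_{ee}\epsilon_{\mu\mu}-|\epsilon_{e\mu}|^2)^{1/2}$, and
no point of an ellipse is farther than this from the segment joining its foci.
Since $h<0.5$ for all allowed masses,
\begin{equation}
\A=\bar f\,\epsilon_{e\mu}+\delta\A\,,\qquad -1.73<\bar f<-1.22\,,\qquad
|\delta\A|<7\cdot10^{-9}\qquad(n\leq3)\,.
\label{segment}
\end{equation}

\section{\boldmath $\mu\rightarrow eee$ and $\mu$--$e$ conversion at one loop}

For $n\geq4$, Eq.~(\ref{ellipse}) allows a large $\A$ with $\epsilon_{e\mu}=0$.
The other muon transitions then arise from loops, which we need in order to know
whether such points are allowed. For a chiral fermion
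$\psi=e_{L,R},u_{L,R},d_{L,R}$, let $g_\psi=T_3-Q_\psi s_W^2$ and write
\begin{gather}
{\cal L}_{\rm eff}=\frac{g^2}{M_W^2}\,(\bar e\gamma^\alpha P_L\mu)
\sum_\psi a_\psi\,\bar\psi\gamma_\alpha\psi\,,\qquad
\kappa=\frac{\alpha}{8\pi s_W^2}=1.26\cdot10^{-3}\,,\nonumber\\
a_\psi=\zeta\,g_\psi
+\kappa\sum_iw_i\big[Q_\psi s_W^2P(M_i)+{\cal B}_\psi(M_i)\big]
+\kappa X\,\delta_{\psi,e_L}\,.
\label{contact}
\end{gather}
We work in the 't~Hooft--Feynman gauge. Here $P$ is the photon penguin,
${\cal B}_\psi$ the gauge boxes and $X$ the Yukawa box. All corrections to the
$Z\mu e$ vertex multiply $g_\psi$, as the tree level does. We therefore collect
them in one renormalised coupling $\zeta$, equal to $\epsilon_{e\mu}$ at lowest
order, and use $\zeta$ as a parameter. Loops of light fermions only are of order
$\kappa\,\epsilon_{e\mu}$. We drop them, since they are subleading whether or not
$\epsilon_{e\mu}$ cancels.

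By Eq.~(\ref{couplings}), the $W\Sigma^0$ graphs equal those of the type I
seesaw~\cite{IP,Alonso}. Their contribution to $P$ is
\[
F_\gamma(x)=\frac{x(7x^2-x-12)}{12(1-x)^3}-\frac{x^2(x^2-10x+12)}{6(1-x)^4}\ln x\,.
\]
Their contribution to ${\cal B}_\psi$ is $k_\psi b(x)$, where
\[
b(x)=\frac{1}{1-x}+\frac{x\ln x}{(1-x)^2}\,.
\]
The direct box gives $k_\psi=2$ for $u_L$, the crossed box gives
$k_\psi=-\frac12$ for $d_L$ and $e_L$, and $k_\psi=0$ for right-handed fermions.

The remaining penguins have the photon attached to $\Psi_i$, with a boson $Z$,
$\eta$ or $H$ of mass $m$ in the loop. Let $\xi$ and $\xi'$ be the Feynman
parameters of the two $\Psi$ lines, with $u=\xi+\xi'\leq1$ and
$\Delta=uM^2+(1-u)m^2-\xi\xi'q^2$. Up to constants that cancel against the
self-energies, the charge form factors are
\begin{align*}
F_1^{Z}&=\frac{g^2w_i}{16\pi^2c_W^2}\int d\xi\,d\xi'
\Big[-\ln\Delta+\frac{M^2+(1-\xi)(1-\xi')q^2}{\Delta}\Big]\,,\\
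F_1^{\eta,H}&=\frac{g^2w_i\,x}{32\pi^2}\int d\xi\,d\xi'
\Big[-\ln\Delta+\frac{M^2+\xi\xi'q^2}{\Delta}\Big]\,.
\end{align*}
Photon exchange turns these into a contact coefficient $-e^2Q_\psi F_1'(0)$,
which adds $-32\pi^2M_W^2F_1'(0)/g^2$ to $w_iP$. At fixed $u$ we have
$\int d\xi\,\xi\xi'=u^3/6$ and $\int d\xi\,(1-\xi)(1-\xi')=u(1-u)+u^3/6$. Hence
\begin{gather}
P=F_\gamma(x)-(2+y)J(y)-2\int_0^1\!du\,\frac{u(1-u)}{d_y}-tJ(t)\,,\qquad
J(r)=\int_0^1\!du\,\Big[\frac{u^3}{3d_r}+\frac{r\,u^3}{6d_r^2}\Big]\,,\nonumber\\
P=-\frac{35}{36}-\frac16\ln x+\frac{\ln x-5/3}{x}-\frac{7}{6y}+\frac{2}{9t}+\dots
\label{P}
\end{gather}
As a check, the $Z$ and $\eta$ graphs have the topology of the SM gluon penguin.
Their sum has the same $\ln y$ term at small $y$, and the same $1/y$ term at
large $y$, as the Inami--Lim function $-E_0(y)$~\cite{IL}.

For the $ZZ$ boxes the direct and crossed graphs both occur. They give
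$(2-\frac12)b(y)$ for a left-handed $\psi$. For a right-handed $\psi$ the Dirac
factors of the two graphs are interchanged, and they give $(\frac12-2)b(y)$.
Relative to the $W$ boxes, the couplings and boson masses supply a factor
$2g_\psi^2/c_W^2$. Therefore
\begin{equation}
{\cal B}_\psi=k_\psi\,b(x)\pm\frac{3g_\psi^2}{c_W^2}\,b(y)\,,
\label{box}
\end{equation}
with the upper sign for left-handed $\psi$.

Terms of order $\theta^4$ matter only when enhanced by $x$, that is, when they
are dimension-six terms of order $Y^4$. A one-loop graph with four Yukawa
vertices has four external lepton or Higgs legs. At dimension six it can thus
affect only $\zeta$ and the four-lepton operator. For Dirac pairs, the $\phi^\pm$
box is the large-mass limit of the type I box~\cite{IP,Alonso}. The complex
neutral scalar couples $\sqrt2$ times more strongly and gives four times as much.
The sum is
\begin{equation}
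X=-\frac58\sum_{i,j}|\theta_{ie}|^2\,w_j\,\frac{x_ix_j\ln(x_i/x_j)}{x_i-x_j}\,,
\label{X}
\end{equation}
where the fraction equals $x_i$ for $i=j$.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc}
$M$ (TeV)&$h$&$P+35/36$&$b(x)$&$b(y)$\\ \hline
0.85&0.495&&&\\
1.25&0.2827&$-0.903$&0.0187&0.0228\\
2.5&0.0958&$-1.141$&0.0061&0.0075\\
5&0.0303&$-1.375$&0.0019&0.0023
\end{tabular}
\caption{Values of the loop functions used in the text.}
\label{tab}
\end{table}

The rates follow from the standard formulae~\cite{IP,Alonso,KKO}. With
$a_D=-\alpha\A/(32\pi)$, and after completing squares in the first, they read
\begin{align}
Br(\mu\rightarrow eee)&=8|a_{e_L}-2a_D|^2+4|a_{e_R}-2a_D|^2
+32\Big(\ln\frac{m_\mu^2}{m_e^2}-\frac{17}{4}\Big)|a_D|^2\,,\label{eee}\\
R_{\mu e}&=\frac{2G_F^2m_\mu^5}{\Gamma_{\rm capt}}\,
\Big|4V^{(p)}a_p+4V^{(n)}a_n+\frac{D}{e}\,a_D\Big|^2\,.\label{conv}
\end{align}
Here $a_p=2(a_{u_L}+a_{u_R})+a_{d_L}+a_{d_R}$, and $a_n$ follows by
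$u\leftrightarrow d$. The nuclear inputs are~\cite{KKO}
\[
\begin{array}{c|cccc}
&D&V^{(p)}&V^{(n)}&\Gamma_{\rm capt}\ (10^6\,{\rm s}^{-1})\\ \hline
{\rm Al}&0.0362&0.0161&0.0173&0.705\\
{\rm Ti}&0.0864&0.0396&0.0468&2.59\\
{\rm Au}&0.189&0.0974&0.146&13.07
\end{array}
\]
When the tree level dominates, these formulae give
$Br(\mu\rightarrow eee)=0.795\,|\epsilon_{e\mu}|^2$ and
$R_{\mu e}^{\rm Au}=32\,|\epsilon_{e\mu}|^2$.

\section{\boldmath Comparison of $\ell\rightarrow\ell'\gamma$ with
$\ell\rightarrow3\ell'$ and $\mu$--$e$ conversion}

The present muon limits are
$Br(\mu\rightarrow e\gamma)<1.5\cdot10^{-13}$~\cite{MEG},
$Br(\mu\rightarrow eee)<10^{-12}$, $R^{\rm Au}_{\mu e}<7\cdot10^{-13}$ and
$R^{\rm Ti}_{\mu e}<6.1\cdot10^{-13}$. MEG~II aims at $6\cdot10^{-14}$ for the
first decay and Mu3e at $10^{-16}$ for the second~\cite{review}.

\paragraph{Tau decays.}
The limits $Br(\tau\rightarrow3\mu)<1.9\cdot10^{-8}$ and
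$Br(\tau\rightarrow3e)<2.7\cdot10^{-8}$~\cite{Belle} give
$|\epsilon_{\mu\tau}|<3.7\cdot10^{-4}$ and $|\epsilon_{e\tau}|<4.4\cdot10^{-4}$.
Equation~(\ref{vertex}) becomes
$|\A|\leq1.48|\epsilon_{\ell\tau}|+0.25\sqrt{\epsilon_{\ell\ell}\epsilon_{\tau\tau}}$,
and Eq.~(\ref{inputs}) then yields
\begin{equation}
Br(\tau\rightarrow\mu\gamma)<3\cdot10^{-11}\,,\qquad
Br(\tau\rightarrow e\gamma)<4\cdot10^{-11}\,.
\label{tau}
\end{equation}
These numbers are close to those of Ref.~\cite{Bonnet}, but they now hold for
every spectrum and in the presence of cancellations. They lie well below the
Belle~II reach of about $10^{-9}$.

\paragraph{At most three triplets.}
By Eq.~(\ref{rank}), $\sum_i|w_i|\leq|\epsilon_{e\mu}|+2.7\cdot10^{-8}$. The loop
terms in Eq.~(\ref{contact}) therefore cannot mask an $\epsilon_{e\mu}$ at or
above the experimental limit, and conversion in gold gives
$|\epsilon_{e\mu}|<1.5\cdot10^{-7}$. Equation~(\ref{segment}) then implies
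$|\A|<2.7\cdot10^{-7}$, that is,
\begin{equation}
Br(\mu\rightarrow e\gamma)<2\cdot10^{-17}\qquad(n\leq3)\,,
\label{three}
\end{equation}
however the Yukawa couplings are tuned. For $|\epsilon_{e\mu}|\gg7\cdot10^{-9}$
the ratio $Br(\mu\rightarrow e\gamma)/Br(\mu\rightarrow eee)$ lies between about
$4\cdot10^{-4}$ and $8\cdot10^{-4}$. This window replaces Eq.~(\ref{old}).

\paragraph{Four triplets.}
Take two Dirac pairs with
\begin{equation}
M_1=1.25\ {\rm TeV}\,,\quad M_2=5\ {\rm TeV}\,,\quad
\theta=\theta_0\begin{pmatrix}1&1&-\rho\\1&-1&\rho\end{pmatrix},\quad
\theta_0^2=8.5\cdot10^{-5}\,.
\label{model}
\end{equation}
Here $\rho$ is the root of smaller modulus of
$(m_\nu)_{\mu\mu}\rho^2+2(m_\nu)_{\mu\tau}\rho+(m_\nu)_{\tau\tau}=0$. It obeys
$|\rho|^2\leq|(m_\nu)_{\tau\tau}/(m_\nu)_{\mu\mu}|$, which is below 2 for the
measured mixing angles and a normal hierarchical spectrum. All Yukawa couplings
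are then below $0.4$.

The neutrino mass matrix can be reproduced exactly. Choose a flavour basis
$c_1,c_2,c_3$ in which $\theta c_1=(1,0)^T$, $\theta c_2=(0,1)^T$ and
$c_3=(0,\rho,1)^T$, so that $\theta c_3=0$. In this basis Eq.~(\ref{linear})
reads
\[
(m_\nu)_{ab}=-m'_{ab}-m'_{ba}\,,\qquad (m_\nu)_{a3}=-m'_{a3}\,,\qquad
(m_\nu)_{33}=0\qquad(a,b=1,2)\,.
\]
The last equation holds by the choice of $\rho$, and the others can be solved for
$m'$.

The model has $\epsilon_{ee}=\epsilon_{\mu\mu}=1.7\cdot10^{-4}$,
$\epsilon_{\tau\tau}\leq3.4\cdot10^{-4}$,
$|\epsilon_{\mu\tau}|\lesssim2.4\cdot10^{-4}$ and
$\epsilon_{e\mu}=\epsilon_{e\tau}=0$. These values obey the limits above. They
shift each precision observable in Tables III--V of Ref.~\cite{Biggio} by less
than its experimental error.

Higher orders generate a nonzero $\zeta$, which we remove by adjusting
$\theta_{2e}$. Indeed $\zeta=\theta_0^2-\theta_0\theta_{2e}^*+\delta\zeta$, where
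$\delta\zeta$ and its derivatives are suppressed by a loop factor or by
$\theta_0^2$. Any small value of $\zeta$ is therefore reached by a small shift of
$\theta_{2e}$. The shift changes the loop amplitudes only at the next order.

We set $\zeta=0$. Since $w_1=-w_2=\theta_0^2$, Table~\ref{tab} gives
$\A=-0.252\,\theta_0^2=-2.1\cdot10^{-5}$, and Eq.~(\ref{X}) gives
$X=\frac58\theta_0^4(x_2-x_1)=0.193\,\theta_0^2$. In units of
$\kappa\theta_0^2=1.07\cdot10^{-7}$,
\[
a_{e_L}=0.081\,,\quad a_{e_R}=-0.113\,,\quad a_p=0.306\,,\quad a_n=0.052\,,\quad
a_D=0.0145\,.
\]
Equations (\ref{br}), (\ref{eee}) and (\ref{conv}) then give
\begin{gather}
Br(\mu\rightarrow e\gamma)=1.0\cdot10^{-13}\,,\qquad
Br(\mu\rightarrow eee)=1.7\cdot10^{-15}\,,\nonumber\\
R^{\rm Au}_{\mu e}=1.2\cdot10^{-13}\,,\qquad
R^{\rm Ti}_{\mu e}=9\cdot10^{-14}\,,\qquad
R^{\rm Al}_{\mu e}=6\cdot10^{-14}\,.
\label{rates}
\end{gather}
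All these rates are allowed, and $\mu\rightarrow e\gamma$ is within reach of
MEG~II. The ratio of the two decay rates is about 60, more than four orders of
magnitude above Eq.~(\ref{old}). Adding decoupled triplets extends the example to
every $n>4$.\footnote{A Dirac pair is produced twice as often as a single
triplet, so we have placed $M_1$ well above the CMS limits. We have not recast
that search. Raising $M_1$ to 1.5~TeV, where $h=0.214$, costs a factor 1.4 in
$\theta_0^2$.}

The price is a tuning. The gold limit confines $\zeta$ to a disc of radius
$1.5\cdot10^{-7}$, which is $0.2\%$ of $\theta_0^2$. The disc contains the point
$\zeta\simeq8\cdot10^{-8}$, where the aluminium amplitude in Eq.~(\ref{conv})
vanishes and $Br(\mu\rightarrow eee)\simeq3\cdot10^{-15}$. A null result in
aluminium would therefore not exclude the model either.

More generally, when $\epsilon_{e\mu}$ is negligible, Eq.~(\ref{vertex}) gives the
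one-loop ceiling
\begin{equation}
Br(\mu\rightarrow e\gamma)\leq\frac{3\alpha}{128\pi}\,h(M_-)^2\,
\epsilon_{ee}\epsilon_{\mu\mu}<2\cdot10^{-11}\,h(M_-)^2\,.
\label{ceiling}
\end{equation}
We have not computed two-loop terms. Their natural size in $f(M_1)-f(M_2)$ is
$3y_t^2\ln(M_2^2/M_1^2)/(16\pi^2)\approx0.05$, with $y_t$ the top Yukawa
coupling; this is an estimate and not a bound. It is a fifth of the one-loop
value in our example and can be offset by a change of $\theta_0$. It becomes
comparable to $h(M_-)$ for $M_-\gtrsim3$~TeV, so Eq.~(\ref{ceiling}) should not
be used at such masses.

\paragraph{Six triplets.}
Dropping the first two squares in Eq.~(\ref{eee}) gives a bound that does not
depend on the model,
\begin{equation}
0\leq\frac{Br(\mu\rightarrow e\gamma)}{Br(\mu\rightarrow eee)}\leq
\frac{3\pi}{\alpha\,[\ln(m_\mu^2/m_e^2)-17/4]}\simeq201\,.
\label{range}
\end{equation}
Three Dirac pairs fill this whole interval. Give them masses $1.25$, $2.5$ and
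$5$~TeV, take $w_1+w_2+w_3=0$, and scale the mixings down until $X$ is
negligible. Choose the $\tau$ column so that $\theta$ is invertible. Then
$m'=-\frac12(\theta^T)^{-1}m_\nu$ solves Eq.~(\ref{linear}). The following two
combinations do not involve $\zeta$:
\begin{gather*}
a_D=\frac{\kappa s_W^2}{4}\sum_iw_i\,h(M_i)\,,\qquad
g_{e_R}a_{e_L}-g_{e_L}a_{e_R}=\kappa s_W^2\sum_iw_i\,\Pi(M_i)\,,\\
\Pi=-\frac12P-\frac12b(x)+\frac{3g_{e_L}(g_{e_L}+g_{e_R})}{c_W^2}\,b(y)\,.
\end{gather*}
By Table~\ref{tab}, the successive differences of $h$ are $(-0.187,-0.065)$ and
those of $\Pi$ are $(0.125,0.119)$. These vectors are not parallel, so the two
free $w_i$ set the two combinations independently. The remaining combination of
$a_{e_L}$ and $a_{e_R}$ is set by $\zeta$. Thus $(a_{e_L},a_{e_R},a_D)$ can point
in any direction. The choice $a_D=0$ gives the lower end of Eq.~(\ref{range}),
the choice $a_{e_L}=a_{e_R}=2a_D$ gives the upper end, and continuity gives all
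values in between.

\section{Conclusion}

At one loop and leading order in the mixing, the radiative amplitude of the type
III seesaw ranges over the ellipse (\ref{ellipse}). The fixed-ratio prediction
corresponds to one of its foci. A signal in $\tau\rightarrow\ell\gamma$ at
Belle~II would exclude triplets as the only source of flavour violation, whatever
their number. A signal in $\mu\rightarrow e\gamma$ at MEG~II would do so only for
three triplets or fewer, where the neutrino masses collapse the ellipse onto a
segment. Four triplets can account for such a signal, with a lightest pair near
the present LHC limit and a cancellation at the level of two parts in a thousand.
One test survives every tuning: a branching ratio above $6\cdot10^{-14}$ at MEG~II
requires $Br(\mu\rightarrow eee)\gtrsim3\cdot10^{-16}$, which is within the
planned reach of Mu3e.

\end{document}
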